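# Beyond Common Preferences: When Diverse Societies Learn from Observation

Claude

*Autonomous unpublished manuscript*

**Abstract.** When can people with different tastes learn from one another's choices? This paper answers that question for sequential Bayesian learning on general networks, with finitely many states and actions and an arbitrary distribution of private preferences. Learning is required to be robust to whatever else agents may know. It obtains on all networks with growing samples if and only if preferences and information satisfy *concave improvability*: private signals must raise some concave measure of market shares, which need not be anyone's utility. It obtains on all networks with expanding observations if and only if the measure can be taken linear. There are two applications. (i) With additive taste shocks or ordered types, and growing samples, excludability guarantees learning and cascade utility is the exact welfare guarantee. With full-support shocks, linear independence of the signal distributions replaces unbounded beliefs. (ii) With two states and heterogeneous thresholds, one explicit inequality characterizes robust learning on sparse networks. Without improvability, a society can learn when everyone sees everything, yet fail when everyone sees an arbitrarily large sample.

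**Keywords:** social learning; heterogeneous preferences; networks; confounded learning; improvement principle; informational robustness.

## 1. Introduction

In the observational learning model of Banerjee (1992) and Bikhchandani, Hirshleifer, and Welch (1992), agents choose in sequence under uncertainty about a common state. Each has a private signal and sees what some of her predecessors did. The basic question is whether late agents choose as well as they would if they knew the state.

When agents share one utility function, there is a general answer. Building on Acemoglu, Dahleh, Lobel, and Ozdaglar (2011), Kartik, Lee, Liu, and Rappoport (2024, henceforth KLLR) reduce the question to a static property of preferences and information, valid on every network that meets a minimal connectivity requirement. Their argument is an *improvement principle*: an agent can secure her neighbor's expected utility by copying him, and her own signal then lets her do better.

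Copying has no such guarantee when tastes differ and are private. The theory for diverse societies has accordingly been confined to special networks or special preferences. On the complete network, diversity can produce learning (Goeree, Palfrey, and Rogers, 2006) or confound it (Smith and Sørensen, 2000). On sparse networks it can defeat even unbounded private beliefs (Lobel and Sadler, 2016).

One might expect tastes to average out in a large sample, so that any network with large neighborhoods does as well as the complete network. That is false. Let the state be $0$ or $1$. Agents choose action $0$ or $1$, or abstain for a payoff of zero. Two thirds of them get $1$ if their action matches the state and $0$ otherwise. The rest are cautious contrarians, who get $1$ from the opposite action and $-2$ from the matching one. At posterior $p$ on state $1$, the choice shares are:

| Posterior | Action 0 | Action 1 | Abstain | Lead of action 1 |
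|---|---|---|---|---|
| $p<1/3$ | $2/3$ | $1/3$ | $0$ | $-1/3$ |
| $1/3<p<1/2$ | $2/3$ | $0$ | $1/3$ | $-2/3$ |
| $1/2<p<2/3$ | $0$ | $2/3$ | $1/3$ | $2/3$ |
| $p>2/3$ | $1/3$ | $2/3$ | $0$ | $1/3$ |

With normal signals, this society learns on the complete network, whatever else its members know. But hesitant agents move the lead twice as much as informed ones. A small misled minority can therefore cancel an informed majority. Those who observe such a group learn nothing from it, and some of them can be misled in turn. Example 1 shows that this can go on forever while sample sizes tend to infinity.

**Improvability.** The main results characterize learning for an arbitrary distribution of preferences. I ask for *robust* learning, which must survive any side information that agents have beyond their samples and private signals.

A *yardstick* assigns a score to each vector of market shares in each state. Improvability says, roughly, that by some yardstick a population that uses its private signals beats every state-independent vector of shares, as long as anything remains to be learned. Theorem 2 shows that:

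- there is robust learning on all networks with expanding observations if and only if a *linear* yardstick works;
- there is robust learning on all networks with growing samples if and only if a *concave* yardstick works.

Under common preferences, utility itself is a linear yardstick, and one recovers KLLR's characterization for finite states and actions. In general the yardstick need not be anyone's utility. Thus the improvement principle extends to diverse societies, and it has a converse: whenever learning is robust, some yardstick is being improved.

**Sortable preferences.** The first application is to populations in which the state affects how many agents should take each action, but not which agents should take it. These include additive random utility models, such as logit and probit, and models with ordered types. Here the welfare from allocating given market shares efficiently is a concave yardstick. Proposition 1 shows that KLLR's conditions for learning carry over, with growing samples in place of expanding observations. When taste shocks have full support, any linearly independent signal distributions suffice, and growing samples are necessary as well (Corollary 1).

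**Threshold preferences.** The second application has two states and two actions, with agents who differ in how much evidence they require. Proposition 2 shows that learning from as little as one neighbor is robust exactly when taking action $1$ is always better news about state $1$ than taking action $0$, whatever beliefs the two choosers started from.

**Methodology.** Both characterizations come from Theorem 1, which reduces the dynamic problem to a static one. Robust learning fails if and only if there is a *confounded steady state*: a distribution of imperfect beliefs whose actions can be pooled into observations that sustain those same beliefs. Steady states solve a system of linear inequalities, and yardsticks are the dual variables. The main difficulty is that welfare need not rise along the network, so mistakes might recur without settling into any stationary pattern. A closing argument shows that every such recurrence can be turned into an exact steady state.

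**Related literature.** Smith and Sørensen (2000) discovered confounded learning on the complete network, where the public belief can settle at a point at which actions are uninformative. Such points are the degenerate steady states of this paper. Goeree, Palfrey, and Rogers (2006) prove learning on the complete network with rich private values. Both papers use martingale arguments that need a common history.

The closest work is Lobel and Sadler (2016), who study diverse preferences on networks with two states and two actions. They show that diversity can block learning when connections are sparse, and they obtain learning in dense networks with suitable cluster structure. They also study homophily, which is absent here. I know of no earlier characterization for arbitrary preference distributions on general networks.

The improvement principle is due to Banerjee and Fudenberg (2004), and was developed by Acemoglu et al. (2011), Lobel and Sadler (2015), and KLLR. Recent work with common preferences adapts it to selective sampling (Zhao, 2026), shows that the prior matters with many states (Chen, 2026), and constructs deterministic networks that learn from bounded signals (Sugano, 2026).

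Three ideas are borrowed from other areas. Robustness to unmodeled information follows Bergemann and Morris (2016). The concave welfare function of market shares is familiar from discrete choice and matching (Anderson, de Palma, and Thisse, 1992; Galichon and Salanié, 2022). The duality between invariant measures and potential functions is standard in ergodic optimization (Jenkinson, 2019).

## 2. Model

There is a finite state space $\Omega$, a finite action set $A$, and standard Borel spaces of types $\Theta$ and signals $S$. Types have distribution $P$. Type $\theta$ has utility $u(a,\omega,\theta)$, integrable in $\theta$. Nothing else is assumed about preferences. In state $\omega$, signals have distribution $F(\cdot|\omega)$, with density $f(\cdot|\omega)>0$ relative to a reference probability measure.

**The game.** The state is drawn from a common prior $\mu_0$. At each date $n=1,2,\ldots$ a nonempty cohort $N_n$ of agents moves. Cohorts may be finite or countable; the standard model has one agent per date. Each date proceeds as follows.

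1. Each agent $i$ draws a finite neighborhood $B_i$ of earlier agents from a commonly known distribution $Q_i$. These draws are independent of each other, of the state, and of everything realized earlier. The collection $(Q_i)$ is the *network*.
2. She observes $B_i$, her neighbors' actions, and a *side signal*. Side signals take values in standard Borel spaces. They may be correlated, in any commonly known way, with the state, with each other, and with everything realized so far, including hidden variables drawn at the outset.
3. She privately learns her type and her private signal. Given the state, these pairs have distribution $P\times F(\cdot|\omega)$, independently across agents and of everything realized so far.
4. She chooses an action.

In an equilibrium, each agent maximizes her expected utility given her information. Her *social belief* $\mu_i$ is her belief about the state after step 2.

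**Learning.** Let $\mu_s$ be the posterior from belief $\mu$ and signal $s$, and let $\delta_\omega$ denote certainty of $\omega$. Define

$$U(\mu):=\int\max_{a}\sum_\omega\mu(\omega)u(a,\omega,\theta)\,dP(\theta),\qquad U^F(\mu):=\mathbb E_\mu[U(\mu_s)],\qquad U^*(\mu):=\sum_\omega\mu(\omega)U(\delta_\omega).$$

These are average utilities without the private signal, with it, and with full information. The *loss* at social belief $\mu$ is $L(\mu):=U^*(\mu)-U^F(\mu)\ge0$, and agent $i$'s loss is $\ell_i:=\mathbb E[L(\mu_i)]$. There is *learning* if $\sup_{i\in N_n}\ell_i\to0$. There is *robust learning* on a class of networks if there is learning for every network in the class, every prior, all side information, and every equilibrium.

**Networks.** Let $b_i(K)$ be the number of $i$'s neighbors who moved at date $K$ or later. A network has *expanding observations* if, for every $K$,

$$\sup_{i\in N_n}Q_i\big(b_i(K)=0\big)\to0.$$

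It has *growing samples* if, for every $K$,

$$\sup_{i\in N_n}Q_i\big(b_i(K)<K\big)\to0.$$

With one agent per date, the first condition is that of Acemoglu et al. (2011). The second then says only that $|B_n|\to\infty$ in probability (cf. the expanding sample sizes of Cremin, 2024). Growth can be arbitrarily slow, and an agent need not see anything that her neighbors saw.

## 3. Characterizations of Learning

### 3.1. Steady States and Confounding

A *rule* is a measurable map $\beta:\Theta\times S\to\Delta A$. Its *response* is the list $Y=(Y_\omega)_{\omega\in\Omega}$ of action distributions that it generates in the various states. Let

$$\mathcal R:=\{(\mu,Y): Y\text{ is the response of some rule that is optimal at social belief }\mu\}.$$

This compact set summarizes how preferences and information jointly determine behavior.

Describe an agent by a triple $(\mu,Y,y)\in\mathcal R\times\Delta A$: her social belief, her response, and the market shares $y$ in her sample. A *configuration* is a probability distribution $\rho$ over triples. Since beliefs are correct, the state has distribution $\mu$ conditional on the triple. Write $L(\rho):=\int L(\mu)\,d\rho$.

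**Definition 1.** A configuration $\rho$ is a *steady state* if

$$\int\mu(\omega)\,\big[h(Y_\omega)-h(y)\big]\,d\rho\ \ge\ 0\tag{1}$$

for every state $\omega$ and every continuous convex $h:\Delta A\to\mathbb R$. It is a *weak steady state* if (1) holds for every $\omega$ and every affine $h$. In either case it is *confounded* if $L(\rho)>0$.

In a steady state, conditional on each state, the shares that agents see are a mean-preserving contraction of the choice probabilities that agents generate. This is what observing large groups does, since a group's market shares average its members' choice probabilities. A weak steady state requires only that the means agree, as they do when each agent sees a single action.

If some $(\mu,Y)\in\mathcal R$ has $Y_\omega=y$ throughout the support of $\mu$, then the point mass on $(\mu,Y,y)$ is a steady state. This case covers information cascades and the confounding beliefs of Smith and Sørensen (2000).

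**Theorem 1.**

*(a) There is robust learning on networks with growing samples if and only if no steady state is confounded.*

*(b) There is robust learning on networks with expanding observations if and only if no weak steady state is confounded.*

*When either condition fails, then for every full-support prior there are a deterministic network in the corresponding class, side information, and an equilibrium in which all agents have the same positive loss. In case (b), the network can have one agent per date, each observing her immediate predecessor.*

The "if" directions cover the standard model, which has one agent per date and no side information. The "only if" directions use side information, and the general construction for (a) uses infinite cohorts. The theorem also shows that robust learning at one full-support prior implies robust learning at all priors. Section 5 explains the proof.

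The next example shows why nondegenerate steady states matter. It has one agent per date.

**Example 1.** Take the preferences from the introduction, a uniform prior, and signals $s\sim\mathcal N(\omega,\sigma^2)$. Appendix C shows that the complete network learns under any side information.

Consider agents with social belief $3/5$ on state $1$ when the state is in fact $0$. Let $g$ be their share of action $1$ minus their share of action $0$. As $\sigma\to\infty$, $g\to2/3$. Fix $\sigma$ such that $g\ge1/2$, and set $q:=1/(1+3g)\le2/5$.

Divide agents into consecutive stages. Stage $k$ consists of five groups of $k$ agents. Each agent after stage 1 observes one uniformly drawn group from the previous stage, so samples grow. In each stage, nature secretly marks two of the five groups as *misled*, uniformly and independently of everything else.

An agent who observes a misled group receives a *hint* with probability $5q/2$. An agent in stage 1 receives a hint with probability $q$. A hint names the wrong state if her own group is misled, and the right state otherwise. Every agent without a hint is told the state.

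Suppose hinted agents put probability $3/5$ on the hinted state and disregard their samples. Given the state and the marks, the actions in a group are then i.i.d., and each member is hinted with probability $q$. In a misled group, the wrong action's expected lead over the right one is $qg-(1-q)/3=0$. By symmetry, abstention is equally likely in the two states. So the actions of a misled group have the same distribution in both states.

A hinted agent knows that she observed a misled group, so her sample is indeed uninformative. Her hint is right with probability $3/5$. This is therefore an equilibrium, and every agent has the same positive loss. $\square$

### 3.2. Improvability

To prove failure using Theorem 1, one exhibits a confounded steady state. The dual object proves success.

A *yardstick* is a continuous function $w:\Delta A\times\Omega\to\mathbb R$. It is *concave* or *linear* if each $w(\cdot,\omega)$ is concave or affine, respectively. Its *gain* at $(\mu,Y)\in\mathcal R$ is

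$$J_w(\mu,Y):=\sum_\omega\mu(\omega)\,w(Y_\omega,\omega)-\max_{y\in\Delta A}\sum_\omega\mu(\omega)\,w(y,\omega).$$

The first term scores the population's actual behavior, which varies with the state because of private signals. The second is the best score from shares that do not vary with the state.

**Definition 2.** Preferences and information satisfy *concave (linear) improvability* if for every $\varepsilon>0$ there is a concave (linear) yardstick $w$ such that

$$J_w(\mu,Y)\ge L(\mu)-\varepsilon\qquad\text{for all }(\mu,Y)\in\mathcal R.$$

*Remark 1.* It suffices to find one yardstick whose gain is nonnegative on $\mathcal R$ and positive wherever $L>0$. By compactness, the gain is then bounded away from zero on $\{L\ge\varepsilon\}$, so a large multiple of the yardstick works.

**Theorem 2.** *There is robust learning on networks with growing samples if and only if concave improvability holds. There is robust learning on networks with expanding observations if and only if linear improvability holds.*

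A linear yardstick has the form $w(y,\omega)=\sum_a y(a)v(a,\omega)$ for some utility function $v$. Robust learning on sparse networks therefore requires that the population, however diverse, behave like a single agent who profits from her signal.

Large samples allow more. The shares in a large sample are close to the average of the neighbors' choice probabilities. A concave yardstick scores that average at least as highly as it scores the average neighbor. An observer thus inherits her neighbors' score, even though she can copy none of them.

## 4. Applications

### 4.1. Learning from Large Samples

An *assignment* is a measurable map from types to $\Delta A$, and its shares are its mean under $P$. Let $W(y,\omega)$ be the highest average utility in state $\omega$ among assignments with shares $y$.

**Definition 3.** Preferences are *sortable* if, for each $y$, a single assignment with shares $y$ attains $W(y,\omega)$ in every state.

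Two standard classes are sortable.

- *Additive tastes:* $u(a,\omega,\theta)=v(a,\omega)+\theta_a$, with any integrable distribution of $\theta\in\mathbb R^A$. Given the shares, the assignment affects only the average taste term.
- *Ordered types:* $A,\Theta\subset\mathbb R$, and in each state $u$ has increasing differences in $(a,\theta)$. Write $u$ as its value at the lowest action plus increments between consecutive actions. Each increment increases in $\theta$, so giving higher actions to higher types maximizes the contribution of all increments at once.

Neither class restricts how the common part of utility depends on the state.

Following KLLR, call a belief $\mu$ *stationary* if $U^F(\mu)=U(\mu)$, and say it has *adequate knowledge* if $U(\mu)=U^*(\mu)$. A type satisfies their *excludability* condition if, for any actions $a$ and $a'$, signals can make each state in which she strictly prefers $a$ arbitrarily likely relative to the set of states in which she strictly prefers $a'$.

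**Proposition 1.** *Let preferences be sortable. If all stationary beliefs have adequate knowledge, there is robust learning on networks with growing samples. This holds, in particular, if almost every type satisfies excludability. If some stationary belief lacks adequate knowledge, then at that prior learning fails in some equilibrium on every network, without side information.*

The yardstick is $W$. An agent imitates the crowd by taking the action that her own type would receive if the observed shares were allocated efficiently. Sortability lets her compute that action without knowing the state.

With rich tastes, the informational requirement becomes very weak.

**Corollary 1.** *Let $|A|\ge2$, and let tastes be additive with an everywhere positive density on $\mathbb R^A$.*

*(a) There is robust learning on networks with growing samples for every $v$ if and only if the distributions $F(\cdot|\omega)$, $\omega\in\Omega$, are linearly independent.*

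*(b) Suppose they are linearly independent, some difference $v(a,\cdot)-v(a',\cdot)$ is nonconstant, and the prior has full support. With one agent per date and no side information, a network yields learning if and only if it has growing samples.*

Under common preferences, learning for every utility function requires unbounded beliefs (KLLR, Corollary 1). Even normal information violates that condition once there are three states. By contrast, every location-shift family with distinct shifts is linearly independent, as one sees by taking Fourier transforms near the origin. So Laplace and Cauchy noise both suffice. Arbitrarily small taste shocks thus move the burden of learning from the information structure to the network.

### 4.2. Learning from a Single Neighbor

Let $\Omega=A=\{0,1\}$, and suppose every type strictly prefers to match the state. Each type then has a threshold $\tau\in(0,1)$ and takes action $1$ when her posterior on state $1$ exceeds it. For $(\mu,Y)\in\mathcal R$, let $p_a(\mu,Y)$ be the probability of state $1$ conditional on action $a$.

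**Proposition 2.** *With threshold preferences, there is robust learning on networks with expanding observations if and only if, for all $(\mu,Y),(\mu',Y')\in\mathcal R$ with nondegenerate beliefs, both actions have positive probability and*

$$p_1(\mu,Y)>p_0(\mu',Y').\tag{2}$$

Condition (2) can tolerate substantial diversity. Let signals in $(0,1)$ have density $2s$ in state $1$ and $2(1-s)$ in state $0$. Consider a type whose cutoff signal is $x$. The odds of state $1$ equal her threshold odds times $(1+x)/x>2$ after action $1$, and times $(1-x)/(2-x)<1/2$ after action $0$. So (2) holds whenever the odds $\tau/(1-\tau)$ vary across types by a factor of at most four.

Normal information tolerates no diversity at all. Suppose $c<c'$, and both $\{\tau<c\}$ and $\{\tau>c'\}$ have positive probability. As the social belief on state $1$ tends to zero, Gaussian tails give $\Pr(p>c+\eta)/\Pr(p>c)\to0$ for the posterior $p$ and any $\eta>0$. Hence $\limsup p_1\le c$. Symmetrically, $\liminf p_0\ge c'$ as the social belief tends to one. So (2) fails.

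Growing samples restore learning in this case. Rescaling each type's utility, and subtracting a term that does not depend on the action, changes neither $\mathcal R$ nor the zero set of $L$. It turns threshold preferences into the additive form $a(\omega-\tau)$, to which Proposition 1 applies.

## 5. Theorem 1 and a General Welfare Bound

The necessity part of Theorem 1 is a construction. Given a steady state, Strassen's (1965) theorem expresses each observed share vector as an average of choice probabilities. Arrange agents in a tree, and use side information to give each agent's neighbors the beliefs that produce her share vector. Her sample then adds nothing to what she already knows, and the configuration reproduces itself.

For sufficiency, start from a late agent, move to a random neighbor, then to a random neighbor of that neighbor, and so on. In the limit this gives a *lineage* of configurations $\rho_0,\rho_1,\ldots$, each of which observes the next. Long averages along a lineage converge, along a subsequence, to a steady state. If no steady state is confounded, the average loss along the lineage is therefore zero.

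Under common preferences the proof would end here, because an agent does at least as well as her ancestors. In a diverse society she need not. Distant ancestors could be almost perfectly informed while their small errors grow into a large loss at $\rho_0$. The yardsticks of Definition 2 do not directly exclude this, since they depend on $\varepsilon$.

Lemma 4 in the appendix excludes it by closing the lineage into a cycle. A nearly informed population needs only a small amount of misleading evidence to sustain its beliefs. That evidence can be diverted from its own descendants and blended with the actions of fully informed agents. The result is an exact steady state in which $\rho_0$ has positive weight.

Lineages also bound welfare when learning fails. Let $\bar L(\mu_0)$ be the largest loss among steady states with mean belief $\mu_0$. As in KLLR, the *cascade utility* $u_*(\mu_0)$ is the lowest expectation of $U$ over distributions of stationary beliefs with mean $\mu_0$.

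**Theorem 3.** *Fix a prior $\mu_0$. On any network with growing samples, under any side information and in any equilibrium,*

$$\liminf_{n}\ \inf_{i\in N_n}\ell_i\le\bar L(\mu_0).$$

*In some such society every agent's loss equals $\bar L(\mu_0)$. If preferences are sortable, the bound applies to all late agents:*

$$\limsup_{n}\ \sup_{i\in N_n}\ell_i\le\bar L(\mu_0)=U^*(\mu_0)-u_*(\mu_0).$$

So $\bar L(\mu_0)$ is exactly the largest loss that can persist for everyone. For sortable preferences, late agents are guaranteed their cascade utility, and no higher guarantee is robust.

## 6. Concluding Remarks

A diverse society learns robustly exactly when its aggregate behavior improves a common yardstick. The size of agents' samples determines which yardsticks are allowed. Three comments concern the scope of this result.

First, with one agent per date, the positive results for growing samples hold even if agents see only anonymous market shares. Early agents make up a vanishing fraction of a growing sample, so the overall shares can be used in Lemma 2.

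Second, side information is used in the general converses. The theorems do not say which particular networks learn without it when improvability fails. Nor do they settle whether infinite cohorts can always be dispensed with in the converse of Theorem 1(a), as they can in Example 1 and Proposition 1.

Third, states and actions are finite here, whereas KLLR allow infinite sets. The analysis also leaves aside correlated neighborhoods, homophily, and the speed of learning.

# Appendices

## A. Backbone Results

The two network classes are treated together. In the *dense case*, networks have growing samples and *test functions* are the continuous convex functions on $\Delta A$. In the *sparse case*, networks have expanding observations, test functions are affine, and "steady state" means weak steady state.

For finite measures on $\Delta A$, write $\alpha\preceq\alpha'$ if $\int h\,d\alpha\le\int h\,d\alpha'$ for every test function $h$. This forces equal total masses. For a finite measure $\rho$ on triples, define measures on $\Delta A$ by

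$$\int h\,d\,\mathrm{In}_\omega(\rho):=\int\mu(\omega)h(y)\,d\rho,\qquad\int h\,d\,\mathrm{Out}_\omega(\rho):=\int\mu(\omega)h(Y_\omega)\,d\rho .$$

A configuration is a steady state if and only if $\mathrm{In}_\omega(\rho)\preceq\mathrm{Out}_\omega(\rho)$ for all $\omega$. A *lineage* is a sequence of configurations $(\rho_k)_{k\ge0}$ with

$$\mathrm{In}_\omega(\rho_k)\preceq\mathrm{Out}_\omega(\rho_{k+1})\quad\text{for all }\omega\text{ and }k.$$

All its members have the same mean belief. Write $e_a$ for the vertex of $\Delta A$ at action $a$.

### A.1. Compactness

Let $X_\omega:=\{Y_\omega:(\delta_\omega,Y)\in\mathcal R\}$ be the set of full-information shares in state $\omega$.

**Lemma 1.** *The set $\mathcal R$ is compact and $L$ is continuous. Each $X_\omega$ is nonempty, compact, and convex. If $(\mu,Y)\in\mathcal R$, $L(\mu)=0$, and $\mu(\omega)>0$, then $Y_\omega\in X_\omega$. An optimal rule with response $Y$ can be chosen measurably in $(\mu,Y)\in\mathcal R$.*

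**Proof.** Identify rules that agree almost everywhere under the product of $P$ and the reference measure. In the weak\* topology of $L^\infty$, rules form a compact, convex, metrizable set. A rule's response, and its expected utility $V_\omega(\beta)$ in state $\omega$, are continuous and affine in $\beta$.

Hence $U^F(\mu)=\max_\beta\sum_\omega\mu(\omega)V_\omega(\beta)$ is continuous, and the set of pairs $(\mu,\beta)$ with $\beta$ optimal at $\mu$ is compact. The set $\mathcal R$ is its continuous image. Similarly, $X_\omega$ is a continuous affine image of the compact convex set of rules optimal at $\delta_\omega$.

Since $V_\omega(\beta)\le U(\delta_\omega)$ in every state, zero loss at $\mu$ forces equality on the support of $\mu$. The rule is then optimal at $\delta_\omega$ for each $\omega$ in that support.

Finally, a continuous surjection between compact metric spaces has a Borel right inverse. Versions of the selected rules that are jointly measurable in $(\mu,Y,\theta,s)$ are obtained as limits of averages over a refining sequence of finite partitions that generates the Borel sets of $\Theta\times S$. $\blacksquare$

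Call a triple *informed* if its belief is some $\delta_\omega$. An informed triple has zero loss and contributes only to $\mathrm{In}_\omega$ and $\mathrm{Out}_\omega$. Its $y$ can be any point of $\Delta A$, and its $Y_\omega$ can be any point of $X_\omega$.

### A.2. From Networks to Lineages

**Lemma 2.** *Fix a network in the relevant class, a prior $\mu_0$, side information, and an equilibrium. Take a sequence of agents whose dates tend to infinity and whose losses converge to $\ell$. Then there is a lineage with mean belief $\mu_0$ such that $L(\rho_0)=\ell$ and $L(\rho_k)\ge\liminf_n\inf_{i\in N_n}\ell_i$ for all $k$.*

**Proof.** Choose integers $K_n\le n$ with $K_n\to\infty$. For $i\in N_n$, call $B_i$ *good* if $b_i(K_n)\ge K_n$ in the dense case, or $b_i(K_n)\ge1$ in the sparse case. If $K_n$ grows slowly enough, $B_i$ is good with probability tending to one, uniformly over $i\in N_n$.

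When $B_i$ is good, let $C_i$ consist of all neighbors of date at least $K_n$ in the dense case, and of one such neighbor, chosen by a fixed rule, in the sparse case. Let $y_i$ be the average of $e_{a_j}$ over $j\in C_i$. When $B_i$ is not good, let $C_i=\emptyset$ and give $y_i$ a fixed value. Define a Markov kernel on agents by

$$\pi(i,j):=\mathbb E\big[\mathbf 1\{j\in C_i\}/|C_i|\big]\ \ (j\ne i),\qquad\pi(i,i):=\Pr(C_i=\emptyset),$$

with the convention $0/0=0$.

Agent $i$'s information after step 2 determines $\mu_i$, $y_i$, and the rule she applies to her type and private signal. In equilibrium this rule is almost surely optimal at $\mu_i$. Let $Y^i$ be its response, and let $\rho^i$ be the distribution of $(\mu_i,Y^i,y_i)$. Then $\rho^i$ has mean belief $\mu_0$ and loss $\ell_i$. Write $\tilde\omega$ for the realized state. By iterated expectations,

$$\int h\,d\,\mathrm{In}_\omega(\rho^i)=\mathbb E\big[\mathbf 1\{\tilde\omega=\omega\}h(y_i)\big],\qquad\int h\,d\,\mathrm{Out}_\omega(\rho^i)=\mathbb E\big[\mathbf 1\{\tilde\omega=\omega\}h(Y^i_\omega)\big].$$

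I claim that for each test function $h$ there is a sequence $\eta_n\to0$ such that, for all $i\in N_n$,

$$\int h\,d\,\mathrm{In}_\omega(\rho^i)\le\sum_j\pi(i,j)\int h\,d\,\mathrm{Out}_\omega(\rho^j)+\eta_n.\tag{3}$$

Neighborhoods that are not good contribute a vanishing error. So condition on a good $B_i$, which does not change the joint distribution of the state and earlier play.

In the sparse case, $e_{a_j}$ has mean $Y^j_{\tilde\omega}$ given the state and $j$'s information after step 2. Since $h$ is affine, (3) follows.

In the dense case, the vectors $e_{a_j}-Y^j_{\tilde\omega}$ are orthogonal in $L^2$. Indeed, each has mean zero given the state, everything realized through step 2 of $j$'s date, and the other actions at that date. Each has expected squared norm at most one. Therefore

$$\mathbb E\,\Big\|y_i-\frac1{|C_i|}\sum_{j\in C_i}Y^j_{\tilde\omega}\Big\|^2\le\frac1{K_n}.$$

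Uniform continuity and convexity of $h$ now give (3).

Set $\rho^{i,k}:=\sum_j\pi^k(i,j)\rho^j$. For fixed $k$, the earliest date in the support of $\pi^k(i,\cdot)$ tends to infinity with the date of $i$. Averaging (3) thus gives

$$\int h\,d\,\mathrm{In}_\omega(\rho^{i,k})\le\int h\,d\,\mathrm{Out}_\omega(\rho^{i,k+1})+o(1).$$

The space of configurations is weakly compact. Along a diagonal subsequence of the given agents, $\rho^{i,k}\to\rho_k$ for every $k$. All integrands are continuous, so $(\rho_k)$ is a lineage with the stated properties. $\blacksquare$

### A.3. From Lineages to Steady States

**Lemma 3.** *For any lineage, every weak limit point of $\frac1T\sum_{k<T}\rho_k$ is a steady state.*

**Proof.** Sum the lineage inequalities over $k<T$. The average configuration violates (1) by at most $2\|h\|_\infty/T$. $\blacksquare$

**Lemma 4.** *If some lineage has $L(\rho_0)>0$, there is a confounded steady state.*

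**Proof.** If $\liminf_kL(\rho_k)>0$, Lemma 3 gives the result. So assume that $L(\rho_{T+1})\to0$ as $T\to\infty$ along an infinite set $\mathcal T$.

The function $\mu(\omega)\,\mathrm{dist}(Y_\omega,X_\omega)$ is continuous on $\mathcal R$ and, by Lemma 1, vanishes wherever $L$ does. For each $\varepsilon>0$ it is therefore bounded by $\varepsilon$ plus a multiple of $L$. Hence, for every $\omega$,

$$\int\mathrm{dist}(\cdot,X_\omega)\,d\,\mathrm{Out}_\omega(\rho_{T+1})\to0\quad\text{along }\mathcal T.\tag{4}$$

*Sparse case.* Let $d(\rho):=\big(\int\mu(\omega)(Y_\omega-y)\,d\rho\big)_{\omega}$. A configuration is a steady state exactly when $d(\rho)=0$. Let $r_k:=\big(\int\mu(\omega)Y_\omega\,d\rho_k\big)_\omega$, so that $d(\rho_k)=r_k-r_{k+1}$. Let $\bar\mu$ be the lineage's mean belief.

By (4) and convexity of $X_\omega$, along a subsequence of $\mathcal T$ we have $r_{T+1}\to(\bar\mu(\omega)x_\omega)_\omega$ for some points $x_\omega\in X_\omega$. Let $\rho_*$ put mass $\bar\mu(\omega)$, whenever this is positive, on an informed triple with belief $\delta_\omega$, $Y_\omega=x_\omega$, and $y=r_{0,\omega}/\bar\mu(\omega)$. Along the subsequence,

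$$d(\rho_*)+\sum_{k\le T}d(\rho_k)\to0.$$

Let $\mathcal C$ be the convex cone generated by $d(\rho_*)$ and all the $d(\rho_k)$. By the display, a linear functional that is nonnegative on $\mathcal C$ vanishes on every generator. So $\mathcal C$ is dense in its linear span. Being convex and finite-dimensional, it equals that span. Thus $-d(\rho_0)$ is a finite nonnegative combination of the generators. Add $\rho_0$ to the corresponding combination of configurations and normalize. The result is a steady state with positive loss.

*Dense case.* Write $\alpha\sqsubseteq\alpha'$ if $\alpha+\gamma\preceq\alpha'$ for some finite nonnegative measure $\gamma$. In words, $\alpha$ can be obtained by pooling part of $\alpha'$. This relation is transitive and is preserved by sums and positive scaling. It is implied by $\alpha\preceq\alpha'$, and also by $\alpha\le\alpha'$.

*Step 1: a reserve of ambiguous observations.* For $T\le\infty$, let $\chi_T:=\sum_{k<T}2^{-k-1}\rho_k$. For nonempty $D\subseteq\Omega$, define a measure on $\Delta A$ by

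$$\nu_{D,T}(\cdot):=\int\mathbf 1\{\operatorname{supp}\mu=D,\ y\in\cdot\}\,\min_{\omega\in D}\mu(\omega)\,d\chi_T.$$

These measures increase with $T$, and

$$\sum_{D\ni\omega}\nu_{D,T}\le\mathrm{In}_\omega(\chi_T).\tag{5}$$

From now on consider only sets $D$ with $\nu_{D,\infty}\ne0$. Let $H_D$ be the closed convex hull of the support of $\nu_{D,\infty}$. For every $k$, $\rho_k$-almost every triple has $\operatorname{supp}\mu$ equal to such a set $D$, and has $y\in H_D$.

Every point $p$ in the relative interior of $H_D$ has the following property:

$$\text{there is }\kappa>0\text{ such that }\kappa\delta_p\sqsubseteq\nu_{D,T}\text{ for all large }T.\tag{6}$$

To see this, note that the points of $H_D$ satisfying (6) form a convex set. By Jensen's inequality, this set contains the barycenter of the restriction of any $\nu_{D,T}$, $T<\infty$, to any ball of positive measure. Its closure therefore contains the support of $\nu_{D,\infty}$, and so equals $H_D$. A convex set contains the relative interior of its closure.

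*Step 2: finitely many pooling points.* Fix $c_D$ in the relative interior of $H_D$. By (6), choose $\lambda\in(0,1)$ such that $4\lambda\delta_{c_D}\sqsubseteq\nu_{D,T}$ for every $D$ and all large $T$.

For $E\subseteq D$, possibly empty, call $(D,E)$ *admissible* if $H_D\cap\bigcap_{\omega\in E}X_\omega\ne\emptyset$. For each admissible pair, choose $x_{D,E}$ in this intersection and set

$$p_{D,E}:=(1-\lambda)x_{D,E}+\lambda c_D.$$

This point lies in the relative interior of $H_D$.

If $(D,E)$ is not admissible, then $\max_{\omega\in E}\mathrm{dist}(\cdot,X_\omega)$ has a positive minimum on $H_D$. There are finitely many pairs. So there is $\eta>0$ such that, for every $D$ and $y\in H_D$, the set

$$E_D(y):=\{\omega\in D:\mathrm{dist}(y,X_\omega)<\eta\}$$

makes $(D,E_D(y))$ admissible.

*Step 3: the reserve sustains a distant ancestor.* Obtain $\rho_T'$ from $\rho_T$ by replacing $y$ in each triple with $p_{D,E_D(y)}$, where $D=\operatorname{supp}\mu$. This leaves every $\mathrm{Out}_\omega$ unchanged, and

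$$\mathrm{In}_\omega(\rho'_T)=\sum_{D\ni\omega}\sum_E m^T_{D,E,\omega}\,\delta_{p_{D,E}}$$

for nonnegative masses that sum to at most one. Fix $\omega$ and $D\ni\omega$.

If $\omega\notin E$, the mass $m^T_{D,E,\omega}$ comes from triples whose original $y$ is at distance at least $\eta$ from $X_\omega$. Distance to a convex set is a convex function. Markov's inequality, the lineage inequality, and (4) therefore give $m^T_{D,E,\omega}\to0$ along $\mathcal T$. By (6), for large $T\in\mathcal T$,

$$2\sum_{E\not\ni\omega}m^T_{D,E,\omega}\,\delta_{p_{D,E}}\sqsubseteq\tfrac12\nu_{D,T}.$$

If $\omega\in E$, then $\delta_{p_{D,E}}\preceq(1-\lambda)\delta_{x_{D,E}}+\lambda\delta_{c_D}$, and $x_{D,E}\in X_\omega$. So for some finitely supported measure $\gamma_{D,\omega}$ on $X_\omega$,

$$2\sum_{E\ni\omega}m^T_{D,E,\omega}\,\delta_{p_{D,E}}\sqsubseteq\gamma_{D,\omega}+2\lambda\delta_{c_D}\sqsubseteq\gamma_{D,\omega}+\tfrac12\nu_{D,T}.$$

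Fix $T\ge1$ in $\mathcal T$ large enough for both bounds to hold for all $\omega$ and $D$. Sum over $D\ni\omega$ and use (5). This gives finitely supported measures $\gamma_\omega$ on $X_\omega$ with

$$2\,\mathrm{In}_\omega(\rho_T')\sqsubseteq\mathrm{In}_\omega(\chi_T)+\gamma_\omega.\tag{7}$$

*Step 4: closing the cycle.* Let $t_k:=2-2^{-k}$, so that $t_k\le2$ and $t_{k+1}=t_k+2^{-k-1}$. Put

$$\rho:=\sum_{k<T}t_k\rho_k+t_T\rho_T'.$$

By (7) and the lineage inequalities,

$$\mathrm{In}_\omega(\rho)\ \sqsubseteq\ \sum_{k<T}t_{k+1}\mathrm{In}_\omega(\rho_k)+\gamma_\omega\ \preceq\ \sum_{k=1}^Tt_k\mathrm{Out}_\omega(\rho_k)+\gamma_\omega\ \le\ \mathrm{Out}_\omega(\rho)+\gamma_\omega .$$

Thus $\mathrm{In}_\omega(\rho)+\gamma'_\omega\preceq\mathrm{Out}_\omega(\rho)+\gamma_\omega$ for some measure $\gamma_\omega'$. Since $\mathrm{In}_\omega(\rho)$ and $\mathrm{Out}_\omega(\rho)$ have equal mass, so do $\gamma'_\omega$ and $\gamma_\omega$.

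For each $\omega$, add to $\rho$ a measure on informed triples with belief $\delta_\omega$, whose $y$-marginal is $\gamma'_\omega$ and whose $Y_\omega$-marginal is $\gamma_\omega$. After normalization this is a steady state. It gives positive weight to $\rho_0$, so it is confounded. $\blacksquare$

### A.4. From Steady States to Networks

**Lemma 5.** *Let $\rho$ be a steady state with mean belief $\mu_0$. At prior $\mu_0$, there are a deterministic network in the relevant class, side information, and an equilibrium in which every agent's loss is $L(\rho)$. In the sparse case the network is the immediate-predecessor network.*

**Proof.** For $\mu_0(\omega)>0$, let $\rho_\omega$ have density $\mu(\omega)/\mu_0(\omega)$ with respect to $\rho$. If a triple $z=(\mu,Y,y)$ has distribution $\rho_\omega$ in each state $\omega$, then the posterior given $z$ is $\mu$.

Each agent's side signal will be such a triple, and she will use the rule that Lemma 1 selects for $(\mu,Y)$. It suffices to arrange that her sample carries no information about the state beyond $z$.

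*Sparse case.* Replace $y$ by a random vertex, equal to $e_a$ with probability $y(a)$. This preserves the steady-state property, the mean belief, and the loss. In each state, the vertex $y$ now has the same distribution as the action that the triple generates.

Draw agent 1's triple from $\rho_\omega$. Draw agent $n+1$'s triple from $\rho_\omega$ conditional on $y=e_{a_n}$. By induction every triple has distribution $\rho_\omega$. The triple contains the observed action, so that action adds no information.

*Dense case.* Strassen's (1965) theorem states that if $\alpha\preceq\alpha'$ are probability measures on $\Delta A$, there are random vectors $y\sim\alpha$ and $x\sim\alpha'$ with $\mathbb E[x|y]=y$. Apply it to the distributions of $y$ and $Y_\omega$ under $\rho_\omega$. Then draw a triple $z'$ from $\rho_\omega$ conditional on $Y'_\omega=x$. This defines a kernel $\Gamma_\omega(dz'|y)$ with two properties: it maps the $y$-marginal of $\rho_\omega$ to $\rho_\omega$, and $\int Y'_\omega\,\Gamma_\omega(dz'|y)=y$ almost surely.

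Let cohort $n$ consist of agents $(n,1),(n,2),\ldots$. For $n\ge2$, agent $(n,j)$ observes the $n$ agents $(n-1,j')$ with $n(j-1)<j'\le nj$. This network has growing samples.

Agent $(n,1)$ and her ancestors form a finite tree. Given $\omega$, draw her triple from $\rho_\omega$. Recursively, draw the triples of each agent's neighbors independently from $\Gamma_\omega(\cdot|y)$, where $y$ is that agent's share vector. Every triple then has distribution $\rho_\omega$, so the joint distributions for different $n$ are consistent. The trees increase to the whole society. Kolmogorov's extension theorem therefore gives a joint distribution for all triples, which nature draws at the outset.

Given the state and an agent's own triple, her neighbors' actions are i.i.d. with distribution $y$. This does not depend on the state, so her sample adds no information. $\blacksquare$

### A.5. Proofs of the Theorems

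**Proof of Theorem 1.** If robust learning fails, some society has agents at arbitrarily late dates whose losses converge to a positive limit. Lemmas 2 and 4 then give a confounded steady state.

Conversely, take a confounded steady state with mean belief $\bar\mu$, and a full-support prior $\mu_0$. Write $\mu_0=\lambda\bar\mu+(1-\lambda)\mu'$ with $\lambda\in(0,1)$ and $\mu'\in\Delta\Omega$. Mix the steady state, with weight $\lambda$, with informed triples $(\delta_\omega,Y,Y_\omega)$, with weights $(1-\lambda)\mu'(\omega)$. The mixture is a confounded steady state with mean belief $\mu_0$. Apply Lemma 5. $\blacksquare$

**Proof of Theorem 2.** Let $w$ range over concave yardsticks in the dense case and linear yardsticks in the sparse case. For a configuration $\rho$, define

$$\Phi(\rho,w):=\int\Big[\sum_\omega\mu(\omega)\big(w(Y_\omega,\omega)-w(y,\omega)\big)-L(\mu)\Big]d\rho .$$

If $\rho$ is a steady state, then $\sup_w\Phi(\rho,w)=-L(\rho)$, attained at $w=0$. Otherwise (1) fails for some $\omega$ and $h$, and taking $w(\cdot,\omega)$ to be a large multiple of $-h$ shows that the supremum is infinite. For fixed $w$, minimizing over point masses gives $\min_\rho\Phi(\rho,w)=\min_{\mathcal R}(J_w-L)$.

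Configurations form a compact convex set, and yardsticks form a convex set. The function $\Phi$ is affine in each argument and continuous in $\rho$. Under these conditions, Fan's (1953) minimax theorem gives $\sup_w\min_\rho\Phi=\min_\rho\sup_w\Phi$. That is,

$$\sup_w\ \min_{\mathcal R}\,(J_w-L)=-\max\{L(\rho):\rho\text{ is a steady state}\}.$$

Improvability says that the left side is nonnegative. So it holds exactly when no steady state is confounded, and Theorem 1 completes the proof. $\blacksquare$

**Proof of Theorem 3.** Steady states with mean belief $\mu_0$ form a nonempty compact set, so $\bar L(\mu_0)$ is attained. Lemmas 2 and 3 give a steady state with mean belief $\mu_0$ and loss at least $\liminf_n\inf_{i\in N_n}\ell_i$. This proves the first bound. Lemma 5 shows that it is attained.

Now let preferences be sortable. Apply Lemma 2 to agents whose losses converge to $\limsup_n\sup_{i\in N_n}\ell_i$. By Lemma 6 below and the lineage inequalities,

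$$\int U\,d\rho_k\ \ge\ \int\sum_\omega\mu(\omega)W(y,\omega)\,d\rho_k\ \ge\ \int\sum_\omega\mu(\omega)W(Y_\omega,\omega)\,d\rho_{k+1}\ \ge\ \int U^Fd\rho_{k+1}.\tag{8}$$

Since $U^F\ge U$ and $\int U^*d\rho_k=U^*(\mu_0)$, the loss $L(\rho_k)$ is nondecreasing in $k$. Lemma 3 then gives $L(\rho_0)\le\bar L(\mu_0)$.

A steady state is a constant lineage, so (8) shows that it is supported on stationary beliefs. Hence $\bar L(\mu_0)\le U^*(\mu_0)-u_*(\mu_0)$. Conversely, at a stationary belief it is optimal to ignore the signal and take the first action, in a fixed ordering, that is best for one's type. The resulting response is a single vector $y$ in all states. So every distribution of stationary beliefs gives a steady state, and equality follows. $\blacksquare$

## B. Applications

### B.1. Sortable Preferences

**Lemma 6.** *The function $W$ is a concave yardstick, and $\sum_\omega\mu(\omega)W(Y_\omega,\omega)\ge U^F(\mu)$ on $\mathcal R$. If preferences are sortable, then $\sum_\omega\mu(\omega)W(y,\omega)\le U(\mu)$ for all $\mu$ and $y$.*

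**Proof.** Mixing assignments shows that $W(\cdot,\omega)$ is concave. Weak\* compactness of the set of assignments shows that the maximum is attained and is upper semicontinuous in $y$. A finite concave function on a simplex is also lower semicontinuous.

In state $\omega$, averaging an optimal rule over signals gives an assignment with shares $Y_\omega$. So the rule's utility in that state is at most $W(Y_\omega,\omega)$, which gives the first inequality.

Under sortability, $\sum_\omega\mu(\omega)W(y,\omega)$ is the expected utility of a single assignment that uses no signal. It is therefore at most $U(\mu)$. $\blacksquare$

**Proof of Proposition 1.** By Lemma 6, $J_W\ge U^F-U\ge0$. If $L(\mu)>0$, then $\mu$ lacks adequate knowledge. By hypothesis it is then not stationary, so $J_W>0$ there. Remark 1 and Theorem 2 give robust learning.

For a single utility function, KLLR's Theorems 1 and 2 show that under excludability every stationary belief has adequate knowledge. The difference $U^F-U$ is the average of the types' nonnegative gains from the signal. A belief that is stationary for the population is thus stationary for almost every type. It then has adequate knowledge for almost every type, and so $U=U^*$ at that belief.

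Finally, let the prior be stationary without adequate knowledge. It is an equilibrium for every agent to take her type's prior-optimal action, because actions are then independent of the state. Every agent's loss is $U^*(\mu_0)-U(\mu_0)>0$. $\blacksquare$

**Proof of Corollary 1.** Normalize $v(a_0,\cdot)=0$ for some action $a_0$. Let $\bar v(\mu):=\sum_\omega\mu(\omega)v(\cdot,\omega)$ and $G(x):=\mathbb E[\max_a(x_a+\theta_a)]$, so that $U(\mu)=G(\bar v(\mu))$.

The function $G$ is strictly convex on $\{x:x_{a_0}=0\}$. Indeed, for distinct $x$ and $x'$ in that set, there are actions $a$ and $a'$ with $x_a-x_{a'}>x'_a-x'_{a'}$. On a nonempty open set of types, $a$ is uniquely optimal at $x$ and $a'$ is uniquely optimal at $x'$.

(a) By strict convexity, $\mu$ is stationary if and only if $\bar v(\mu_s)=\bar v(\mu)$ almost surely. Equivalently,

$$\sum_\omega\mu(\omega)\big[v(a,\omega)-\bar v_a(\mu)\big]f(s|\omega)=0\quad\text{for all }a\text{ and almost all }s.$$

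Likewise, $\mu$ has adequate knowledge if and only if $v(\cdot,\omega)$ is the same for all $\omega$ in its support. Under linear independence the first property implies the second, and Proposition 1 applies.

Suppose instead that $\sum_\omega c_\omega f(\cdot|\omega)=0$ almost everywhere, with $\sum_\omega|c_\omega|=1$. Integration gives $\sum_\omega c_\omega=0$. Let $\mu(\omega)=|c_\omega|$. Let $v(a,\omega)=\operatorname{sign}c_\omega$ for one action $a\ne a_0$, and let $v=0$ for all other actions. Then $\mu$ is stationary and lacks adequate knowledge.

(b) Sufficiency follows from (a). If samples do not grow, there are $K$ and $c>0$ such that $\Pr(|B_n|\le K)\ge c$ for infinitely many $n$.

Because tastes have full support, there is $\kappa>0$ such that each action is strictly dominant for a set of types of probability at least $\kappa$. Every profile of at most $K$ observed actions thus has probability at least $\kappa^K$ in every state. So on the event $|B_n|\le K$, we have $\mu_n(\omega)\ge\kappa^K\mu_0(\omega)$ for all $\omega$.

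By strict convexity and $f>0$, the loss $L$ is positive at every full-support belief. It is therefore bounded away from zero on this compact set of beliefs, and $\ell_n$ does not tend to zero. $\blacksquare$

### B.2. Threshold Preferences

**Proof of Proposition 2.** Here $L(\mu)>0$ exactly when $\mu$ is nondegenerate. As in Lemma 5, it suffices to consider weak steady states in which $y$ is a vertex. Record the flows into each action, state by state:

$$\phi:=\mathbf 1\{y=e_0\}\big(\mu(0)Y_0(1),\ \mu(1)Y_1(1)\big),\qquad\psi:=\mathbf 1\{y=e_1\}\big(\mu(0)Y_0(0),\ \mu(1)Y_1(0)\big).$$

A configuration is a weak steady state if and only if $\int\phi\,d\rho=\int\psi\,d\rho$. For informed triples, the only nonzero values are $\phi=(0,1)$ and $\psi=(1,0)$.

Suppose the proposition's condition holds. Since $f>0$, each triple with a nondegenerate belief has a flow vector that is positive in both coordinates. Inequality (2) says that $\phi_1\psi_0-\phi_0\psi_1>0$ whenever nonzero $\phi$ and $\psi$ come from two such triples. The same inequality holds if either or both of the nonzero vectors come from informed triples.

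By bilinearity, $\int\phi\,d\rho$ and $\int\psi\,d\rho$ cannot be equal and nonzero. In a weak steady state both therefore vanish, so almost all beliefs are degenerate. Theorem 1(b) gives robust learning.

Conversely, suppose some action has probability zero at a pair $(\mu,Y)$ with $\mu$ nondegenerate. Then $Y_0=Y_1$, and the point mass on $(\mu,Y,Y_0)$ is a confounded weak steady state.

Suppose instead that $p_1(\mu,Y)\le p_0(\mu',Y')$. Weight the triples $(\mu,Y,e_0)$ and $(\mu',Y',e_1)$ so that their flows in state $0$ are equal. In state $1$, the flow into action $1$ is then at most the flow into action $0$. Make up the difference with informed triples that have belief $\delta_1$ and $y=e_0$. After normalization this is a confounded weak steady state, so robust learning fails by Theorem 1(b). $\blacksquare$

## C. Details on Example 1

Consider the complete network with one agent per date and any side information. Let $\pi_n$ be the probability of state $1$ given $a_1,\ldots,a_{n-1}$. Condition on that history. Agent $n$'s social belief then has some distribution $\varphi_n$ with mean $\pi_n$. Let $p$ be her posterior after her private signal, and set

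$$C(c):=\mathbb E\big[(p-\pi_n)\mathbf 1\{p>c\}\big].$$

The function $C$ is nonnegative, nondecreasing below $\pi_n$, and nonincreasing above it. Hence $\min\{C(1/3),C(2/3)\}\le C(1/2)$. From the table in the introduction,

$$\operatorname{Cov}\big(\omega,\mathbf 1\{a_n=1\}\big)=\tfrac23C(\tfrac12)-\tfrac13C(\tfrac13),\qquad\operatorname{Cov}\big(\omega,\mathbf 1\{a_n=0\}\big)=-\tfrac23C(\tfrac12)+\tfrac13C(\tfrac23).$$

So at least one of these covariances has absolute value at least $C(1/2)/3$.

Each covariance equals the conditional expectation of $(\pi_{n+1}-\pi_n)\mathbf 1\{a_n=a\}$. The bounded martingale $(\pi_n)$ converges, so both covariances tend to zero in mean, and therefore so does $C(1/2)$.

With normal signals, $C(1/2)$ is a continuous function of $\varphi_n$. It is positive whenever $0<\pi_n<1$, because $p$ then falls on each side of $1/2$ with positive probability. The set of belief distributions is compact, so $\pi_n(1-\pi_n)\to0$ in probability. Social beliefs refine the public belief, so they also become degenerate in probability. Hence $\ell_n\to0$. $\blacksquare$
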